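\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\IX}{\int_\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\NF}{\mathcal{P}_{\mathcal{F}}}
\newcommand{\mc}{\circledast}
\newcommand{\Hnm}{H(\nu\mid\mu)}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newcommand{\step}[2]{\par\medskip\noindent$[(#1)\Rightarrow(#2)].$\quad}

\begin{document}

\title[Convex transportation cost inequalities]{A short proof of the dual
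characterization of convex transportation cost inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
N.~Gozlan and C.~L\'eonard characterized convex transportation cost
inequalities by bounds on Laplace transforms, on Cram\'er transforms and
on the deviations of empirical means. Their five conditions are linked
here by one cycle of elementary implications. The argument needs no large
deviation theorem, no law of large numbers, no exponential change of
measure and no truncation. Two assumptions of the original statement,
exponential integrability and centering, are removed.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\mu$ is a probability measure on a measurable space $\X$ and
$(X_i)_{i\geq1}$ are independent random variables with law $\mu.$ We write
$\langle f,\nu\rangle$ for $\IX f\,d\nu.$ The word increasing is used in
the wide sense.

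\subsection{Transportation cost inequalities and their dual form}
We begin with the inequalities under study and the existing proofs of
their characterization.

\head{$\T$-inequalities}
The relative entropy of a probability measure $\nu$ is
$\Hnm=\langle\log h,\nu\rangle$ if $\nu$ has a density $h$ with respect to
$\mu,$ and $+\infty$ if it has none. Given a class $\Phi$ of pairs of
functions, put
\begin{equation}\label{eq-T}
\T(\nu)=\sup_{(\psi,\varphi)\in\Phi}
\{\langle\psi,\mu\rangle+\langle\varphi,\nu\rangle\}.
\end{equation}
By Kantorovich duality, optimal transportation costs have this form. So do
dual norms of $\nu-\mu,$ such as the total variation. In the terminology of
Gozlan and L\'eonard \cite{GL07}, a \emph{convex $\T$-inequality} is a
bound $\alpha(\T(\nu))\leq\Hnm,$ valid for all $\nu,$ with $\alpha$ convex
and increasing.

\head{The dual characterization}
The main theorem of \cite{GL07} is its Theorem 3.7 (we follow the numbering
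of the arXiv version), which extends a result of S.~Bobkov and F.~G\"otze
\cite{BG99}. It relates five properties:
\begin{itemize}
\item[(a)] the convex $\T$-inequality;
\item[(b)] an upper bound for log-Laplace transforms;
\item[(c)] a lower bound for Cram\'er transforms;
\item[(d)] an asymptotic deviation bound for empirical means;
\item[(e)] the same deviation bound for every sample size.
\end{itemize}

\head{Known proofs}
The proof in \cite{GL07} uses Sanov's theorem in a topology generated by
unbounded functions, the contraction principle and Cram\'er's theorem. It
is well known that Sanov's theorem can be avoided. The simplest complete
proof that we know how to assemble from the literature has four parts.
\begin{itemize}
\item[(i)] The Gibbs variational formula gives $(a)\Leftrightarrow(b),$
see \cite{BG99}, \cite[Section 3]{GL10} or \cite[Theorem 5.26]{Vil09}. Both
halves of it are used: an inequality, and its saturation by exponential
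tilts of $\mu.$
\item[(ii)] Biconjugation of $\alpha$ and of the log-Laplace transforms
gives $(b)\Leftrightarrow(c).$
\item[(iii)] Chernoff's bound gives (e), hence (d).
\item[(iv)] Cram\'er's lower bound leads back from (d).
\end{itemize}
Most of the work lies in (iv). It is usually done by applying the law of
large numbers under another measure \cite{DZ,Yu22}. The short proof of
R.~Cerf and P.~Petit \cite{CP11} proceeds instead by truncating the
variables, integrating the tails of their sum and removing the truncation.

\subsection{Presentation of the results}
The whole characterization is proved at Theorem \ref{res-main}, along the
cycle
\[
(a)\Rightarrow(e)\Rightarrow(d)\Rightarrow(b)\Rightarrow(c)\Rightarrow(a).
\]
The test functions are only assumed to be $\mu$-integrable.

\head{What is simplified}
There are two savings. First, (e) is read directly from (a) by conditioning
the sample and applying Jensen's inequality. In the cycle, this one step
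replaces the exponential tilts of (i), the biconjugation of the log-Laplace
transforms in (ii), and (iii). Second, (iv) is replaced by a converse to
Markov's inequality, Lemma \ref{res-converse}, whose proof is one integral
and one application of Fatou's lemma. These savings concern the complete
theorem. For $(a)\Leftrightarrow(b)$ alone, the Gibbs formula remains the
quickest way.

\head{Origin of the arguments}
The conditioning step is due to I.~Csisz\'ar \cite{Csi84}, see also
\cite{Bal20,Yu22}. For a sample of size one it is the device behind
K.~Marton's concentration argument \cite{Mar86}. The block inequality used
in $(d)\Rightarrow(b)$ goes back to O.~Lanford \cite{Lan73}. The steps
$(b)\Rightarrow(c)\Rightarrow(a)$ are standard.

The closest precedent for Lemma \ref{res-converse} is the dual equality of
\cite{CP11}, from which we take the idea of recovering a Laplace transform
from the tails of long sums. Our proof of the lemma combines Kolmogorov's
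inequality for weak $L^1$ variables with the tensor power trick
\cite{Tao08}. What we have not seen elsewhere is the use of the exponent
$1-1/n$ in place of a truncation, and the arrangement of the theorem as the
above cycle.

\medskip
Sections \ref{sec-lemma} and \ref{sec-main} contain the entire proof.
Section \ref{sec-integral} is an application: it recovers the integral
criterion of \cite{GL07} for $T_1$-inequalities, with better constants.

\tableofcontents

\section{From deviations to Laplace transforms. A basic lemma}
\label{sec-lemma}

Let $Y_1,Y_2,\dots$ be independent copies of a real random variable $Y.$ If
$\E e^Y\leq1,$ Markov's inequality gives
$\P(Y_1+\cdots+Y_n\geq u)\leq e^{-u}.$ This cannot be reversed from $n=1$
alone, as the exponential law shows. It can be reversed when all $n$ are
available.

\begin{lemma}[A converse to Markov's inequality]\label{res-converse}
If $\P(Y_1+\cdots+Y_n\geq u)\leq e^{-u}$ for all $n\geq1$ and $u>0,$ then
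$\E e^Y\leq1.$
\end{lemma}

\begin{proof}
If a random variable $Z$ satisfies $\P(Z\geq u)\leq e^{-u}$ for all $u>0,$
then for $0<\theta<1,$
\begin{equation}\label{eq-tail}
\E e^{\theta Z}\leq1+\int_0^\infty\theta e^{\theta u}\,\P(Z\geq u)\,du
\leq\frac1{1-\theta}.
\end{equation}
Take $Z=Y_1+\cdots+Y_n$ and $\theta=1-1/n,$ with $n\geq2.$ By independence,
\eqref{eq-tail} becomes $\E e^{(1-1/n)Y}\leq n^{1/n}.$ Let $n\to\infty$ and
apply Fatou's lemma.
\end{proof}

\section{Convex $\T$-inequalities. Proof of the characterization}
\label{sec-main}

\subsection{Monotone conjugates}

The admissible functions $\alpha$ are those of \cite{GL07}.

\begin{definition}
A function $\alpha:[0,\infty)\to[0,\infty]$ belongs to $\C$ if it is
convex, increasing, left continuous and vanishes at $0.$ We set
$\alpha(\infty)=\sup\alpha$ and
\[
\alpha^\mc(s)=\sup_{t\geq0}\{st-\alpha(t)\}\in[0,\infty],\quad s\geq0.
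\]
\end{definition}

One classical fact about $\C$ is needed. We include its proof.

\begin{lemma}\label{res-conj}
For $\alpha\in\C$ and $t\geq0,$ we have
$\alpha(t)=\sup_{s\geq0}\{st-\alpha^\mc(s)\}.$
\end{lemma}

\begin{proof}
The right-hand side $\beta(t)$ is increasing and $0\leq\beta\leq\alpha,$
which settles $t=0.$ Let $t_*=\sup\{t;\alpha(t)<\infty\}.$ If $0<t<t_*,$
then $\alpha$ has a supporting line at $t$ with some slope $s\geq0,$ so that
$\alpha^\mc(s)=st-\alpha(t)$ and $\beta(t)=\alpha(t).$ This extends to
$t=t_*$ since $\beta$ is increasing and $\alpha$ is left continuous. If
$t>t_*,$ the bound $\alpha^\mc(s)\leq st_*$ gives $\beta(t)=\infty.$
\end{proof}

\subsection{The five equivalent conditions}

Let $\F$ be a set of $\mu$-integrable real functions on $\X$ and suppose
that
\begin{equation}\label{hyp}
(0,0)\in\Phi\subset\F\times\F.
\end{equation}
Let $\NF$ be the set of probability measures for which every function of
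$\F$ is integrable. A pair $(\psi,\varphi)$ only matters through the
function $f=\varphi+\langle\psi,\mu\rangle,$ so we introduce
\[
\G=\{\varphi+\langle\psi,\mu\rangle;\ (\psi,\varphi)\in\Phi\}.
\]
Then $0\in\G$ and \eqref{eq-T} reads
$\T(\nu)=\sup_{f\in\G}\langle f,\nu\rangle\in[0,\infty]$ for $\nu\in\NF.$
The empirical mean, log-Laplace transform and Cram\'er transform of
$f\in\G$ are
\begin{gather*}
T_n^f=\frac1n\sum_{i=1}^nf(X_i),\qquad
\Lambda_f(s)=\log\IX e^{sf}\,d\mu\in(-\infty,\infty],\\
\Lambda_f^*(t)=\sup_{s\in\R}\{st-\Lambda_f(s)\}.
\end{gather*}

\begin{thm}\label{res-main}
Assume \eqref{hyp} and let $\alpha\in\C.$ The following are equivalent.
\begin{enumerate}
\item[(a)] $\alpha(\T(\nu))\leq\Hnm$ for all $\nu\in\NF.$
\item[(b)] $\Lambda_f(s)\leq\alpha^\mc(s)$ for all $s\geq0$ and $f\in\G.$
\item[(c)] $\alpha(t)\leq\Lambda_f^*(t)$ for all $t\geq0$ and $f\in\G.$
\item[(d)] $\limsup_{n\to\infty}\frac1n\log\P(T_n^f\geq t)\leq-\alpha(t)$
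for all $t\geq0$ and $f\in\G.$
\item[(e)] $\P(T_n^f\geq t)\leq e^{-n\alpha(t)}$ for all $n\geq1,$ $t\geq0$
and $f\in\G.$
\end{enumerate}
\end{thm}

This contains every assertion of \cite[Theorem 3.7]{GL07}. There, $\X$ is
Polish and $\F$ is a vector space with $\IX e^\varphi\,d\mu<\infty$ for all
$\varphi\in\F,$ which implies our integrability assumption. Moreover, (d)
and (e) are deduced there from (a) only under the centering condition
$\langle\varphi+\psi,\mu\rangle\leq0$ on $\Phi.$

\begin{proof}
We follow the cycle announced in the introduction.

\step{a}{e}
Fix $f,$ $n$ and $t\geq0,$ and let $A=\{T_n^f\geq t\}.$ We may assume that
$p=\P(A)>0.$ By symmetry, $X_1,\dots,X_n$ have a common law $\nu$ under
$\P(\,\cdot\mid A).$ Since $\nu\leq\mu/p,$ this law has a bounded density
$h.$ Hence $\nu\in\NF$ and $\log h$ is $\nu$-integrable. We have
\[
\T(\nu)\geq\langle f,\nu\rangle=\E[T_n^f\mid A]\geq t.
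\]
Using (a), then Jensen's inequality, then $\E\prod_{i=1}^nh(X_i)=1,$ we get
\begin{align*}
n\alpha(t)\leq n\Hnm
&=\E\Big[\log\prod_{i=1}^nh(X_i)\Bigm|A\Big]\\
&\leq\log\E\Big[\prod_{i=1}^nh(X_i)\Bigm|A\Big]\leq\log\frac1p.
\end{align*}

\step{e}{d}
This is immediate.

\step{d}{b}
If each of $k$ disjoint blocks of length $n$ has mean at least $t,$ so does
their union. Thus $\P(T_n^f\geq t)^k\leq\P(T_{kn}^f\geq t).$ Taking $k$-th
roots and letting $k\to\infty,$ we see that (d) gives back (e).

Statement (b) is trivial if $s=0$ or $\alpha^\mc(s)=\infty.$ Otherwise, put
$b=\alpha^\mc(s)\geq0$ and $Y_i=sf(X_i)-b.$ For $n\geq1$ and $u>0,$ define
$t>0$ by $n(st-b)=u.$ Since $\alpha(t)\geq st-b,$
\[
\P(Y_1+\cdots+Y_n\geq u)=\P(T_n^f\geq t)\leq e^{-n\alpha(t)}\leq e^{-u}.
\]
Lemma \ref{res-converse} yields $\E e^{Y_1}\leq1,$ that is
$\Lambda_f(s)\leq b.$

\step{b}{c}
By Lemma \ref{res-conj},
$\Lambda_f^*(t)\geq\sup_{s\geq0}\{st-\alpha^\mc(s)\}=\alpha(t).$

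\step{c}{a}
Let $\nu\in\NF.$ We may assume that $\Hnm<\infty,$ so that $\nu$ has a
density $h$ with $\log h$ integrable under $\nu.$ For any $\nu$-integrable
$g,$ Jensen's inequality gives
\begin{equation}\label{eq-Jensen}
\langle g,\nu\rangle-\Hnm=\int_{\{h>0\}}\log\frac{e^g}h\,d\nu
\leq\log\IX e^g\,d\mu.
\end{equation}
With $g=sf,$ $s\in\R,$ this shows that
$\Lambda_f^*(\langle f,\nu\rangle)\leq\Hnm.$ By (c), we have
$\alpha(\langle f,\nu\rangle)\leq\Hnm$ whenever $\langle f,\nu\rangle\geq0.$
As $0\in\G,$ the supremum of these nonnegative numbers is $\T(\nu).$ Since
$\alpha$ is increasing and left continuous, (a) follows.
\end{proof}

\head{Some comments}
The inequality (a) is only tested on measures with a bounded density. This
is why no exponential moment has to be assumed: the finiteness of
$\Lambda_f(s),$ when $\alpha^\mc(s)<\infty,$ is part of the conclusion of
Lemma \ref{res-converse}. The proof also never identifies the limit of
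$\frac1n\log\P(T_n^f\geq t).$ For this reason the position of $t,$ relative
to $\langle f,\mu\rangle$ or to the endpoint of the domain of
$\Lambda_f^*,$ plays no role.

\section{An application: integral criteria}\label{sec-integral}

\subsection{A necessary condition}

The estimate \eqref{eq-tail} also gives \cite[Proposition 5.6(b)]{GL07},
with the constant $1/(1-\theta)$ instead of $(1+\theta)/(1-\theta).$ The
computation is the one-sided form of one made by Gozlan in \cite{Goz06}.

\begin{prop}\label{res-nec}
If the conditions of Theorem \ref{res-main} hold, then for all $f\in\G$ and
$0<\theta<1,$
\[
\IX e^{\theta\alpha(f^+)}\,d\mu\leq\frac1{1-\theta},
\quad\text{where }f^+=\max(f,0).
\]
\end{prop}

\begin{proof}
Let $Z=\alpha(f^+(X_1))$ and $u>0.$ The set $I=\{t\geq0;\alpha(t)\geq u\}$
is either empty or a half-line which does not contain $0.$ So $\{Z\geq u\}$
is either empty or an increasing union of events $\{f(X_1)\geq t_k\}$ with
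$t_k\in I.$ By (e) with $n=1,$ its probability is at most $e^{-u}.$ Apply
\eqref{eq-tail}.
\end{proof}

\subsection{$T_1$-inequalities}

Now let $\X$ be Polish and $d$ a lower semicontinuous metric. Let
$\mathcal{P}_d$ be the set of probability measures which integrate
$d(x,\cdot)$ for every $x,$ and assume that $\mu\in\mathcal{P}_d.$ Let
$\T_d(\mu,\nu)$ be the infimum of $\int d(x,y)\,\pi(dxdy)$ over the
couplings $\pi$ of $\mu$ and $\nu.$ The Kantorovich-Rubinstein theorem
\cite[Theorem 1.14]{Vil03} states that
\[
\T_d(\mu,\nu)=\sup_{\varphi\in\F}\langle\varphi,\nu-\mu\rangle,
\quad\nu\in\mathcal{P}_d,
\]
where $\F$ is the set of all measurable $1$-Lipschitz functions. Theorem
\ref{res-main} applies directly to
$\Phi=\{(-\varphi,\varphi);\varphi\in\F\},$ unbounded functions included,
and $\NF=\mathcal{P}_d.$

\begin{cor}\label{res-T1}
Let $x_o\in\X,$ $\rho=d(x_o,\cdot)$ and $m=\langle\rho,\mu\rangle.$ Put
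$q(u)=u^2/4$ for $0\leq u\leq2$ and $q(u)=u-1$ for $u\geq2.$
\begin{enumerate}
\item[(1)] If $a>0$ and $\IX e^{a\rho}\,d\mu\leq2,$ then
$q(a\T_d(\mu,\nu))\leq\Hnm$ on $\mathcal{P}_d.$
\item[(2)] If $\gamma\in\C$ and $\IX e^{\gamma(\rho)}\,d\mu\leq B<\infty,$
then $2\gamma(\T_d(\mu,\nu)/2)-2\log B\leq\Hnm$ on $\mathcal{P}_d.$
\item[(3)] If $\alpha\in\C$ and $\alpha(\T_d(\mu,\nu))\leq\Hnm$ on
$\mathcal{P}_d,$ then for $0<\theta<1,$
\[
\IX e^{2\theta\alpha(\rho/2)}\,d\mu\leq\frac{e^{\theta\alpha(m)}}{1-\theta}.
\]
\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $f=\varphi-\langle\varphi,\mu\rangle$ with $\varphi\in\F.$ We may
assume that $\varphi(x_o)=0,$ so that $|\varphi|\leq\rho.$ For
$0\leq s\leq a,$ the bound $\log x\leq x-1$ and the exponential series give
\[
\Lambda_f(s)\leq\IX(e^{s\varphi}-1-s\varphi)\,d\mu
\leq\frac{s^2}{a^2}\IX(e^{a\rho}-1)\,d\mu\leq\frac{s^2}{a^2}.
\]
The monotone conjugate of $t\mapsto q(at)$ is $s^2/a^2$ on $[0,a]$ and
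$+\infty$ beyond. Conclude with $(b)\Rightarrow(a).$

(2) The triangle inequality gives
$\T_d(\mu,\nu)\leq\langle\rho,\nu\rangle+\langle\rho,\mu\rangle.$ By
convexity,
\[
2\gamma(\T_d(\mu,\nu)/2)\leq
\langle\gamma(\rho),\nu\rangle+\langle\gamma(\rho),\mu\rangle.
\]
Apply \eqref{eq-Jensen} to $g=\min(\gamma(\rho),k),$ for $\nu$ and for
$\mu,$ and let $k\to\infty.$ The two terms are at most $\Hnm+\log B$ and
$\log B$ respectively.

(3) By convexity, $2\alpha(\rho/2)\leq\alpha((\rho-m)^+)+\alpha(m).$ Apply
Proposition \ref{res-nec} to $f=\rho-m.$
\end{proof}

\head{Some comments}
Statements (1) and (2) give the sufficient condition of
\cite[Theorem 5.19]{GL07}, since
\[
q(u)=\sup_{0\leq s\leq1}\{su-s^2\}\geq
\sup_{0\leq s<1}\Big\{su-\frac{s^2}{1-s}\Big\}=(\sqrt{u+1}-1)^2.
\]
Statement (3) gives its necessary condition when $\alpha(m)<\infty,$ in
particular for every real-valued $\alpha.$ Some such proviso is needed. If
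$\mu=\delta_x$ with $x\neq x_o$ and $\alpha=+\infty$ on $(0,\infty),$ the
$T_1$-inequality holds and the integral in (3) is infinite.

\end{document}
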